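\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\I}{\mathsf{i}}
\newcommand{\id}{\mathcal{I}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\sBorel}{\mathsf{B_S}(\hh)}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
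\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Canonical Reduction of Quaternionic Linear Operators without a Bounded Spectral Orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bounded quaternionic operator is known to split into a scalar part and a commuting quasi-nilpotent part if it has both a spectral resolution and a bounded spectral orientation. The second assumption does not follow from the first, and we remove it. An operator has a spectral resolution if and only if it splits in this way relative to a closed, possibly unbounded, orientation. The orientation and both parts are unique. They are given by an explicit series in a bounded quasi-nilpotent operator, the quadratic radical, which also yields the intrinsic $S$-functional calculus. Our bound for the growth of the orientation near the real axis is optimal for every rate of quasi-nilpotence.

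We then ask whether bounded parts can be obtained by giving up their commutativity. This can fail even for compact operators on reflexive spaces. On Hilbert spaces it is always possible with complex linear parts, and it is possible with quaternionic linear parts if the quadratic radical is nilpotent away from the real axis.
\end{abstract}

\noindent{\bf Mathematics Subject Classification.} 47B40, 47A60, 47S05.\\
{\bf Key words and phrases.} quaternionic operators, spectral resolution, spectral orientation, canonical reduction, $S$-spectrum.

\section{Introduction}

In 1954 Dunford \cite{Dunford} extended the Jordan decomposition of a matrix to complex Banach spaces: an operator has a spectral resolution precisely if it is the sum of a scalar operator and a commuting quasi-nilpotent operator. For a right linear operator $T$ on a quaternionic Banach space $V$, the relevant spectrum is the $S$-spectrum $\sigma_S(T)$, which is a union of spheres $[s]=s_0+\SS s_1$. A spectral resolution of $T$ is accordingly a spectral measure $E$ on the axially symmetric Borel sets that commutes with $T$ and satisfies $\sigma_S(T|_{\ran E(\Delta)})\subset\overline\Delta$. Such a measure cannot distinguish the points of a sphere. Gantner \cite{Gantner} therefore calls $T$ spectral if it also has a spectral orientation, a bounded operator $J$ that takes the place of the imaginary unit. His canonical reduction theorem says that the spectral operators are exactly the operators
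\begin{equation}\label{intro}
T=S+N,\qquad S=A+JB,\qquad A=\int_\hh s_0\,dE(s),\quad B=\int_\hh s_1\,dE(s),
\end{equation}
in which $(E,J)$ is a spectral system and $N$ is quasi-nilpotent and commutes with $S$.

The orientation is a true restriction. It exists automatically if the non-real part of $\sigma_S(T)$ stays away from the real axis, but \cite[Example~5.18]{Gantner} is a compact operator on $\ell^2(\hh)$ with a spectral resolution and no orientation. Huo, Sabadini and Xu \cite{HSX} recently extended the theory to Clifford modules. They start from a spectral resolution of the underlying complex operator, which in the quaternionic case again amounts to assuming the orientation \cite[Theorem~5.19]{Gantner}. We know of no reduction theorem for operators that only have a quaternionic spectral resolution.

Our main result, Theorem~\ref{main}, is such a theorem. \emph{An operator $T$ has the spectral resolution $E$ if and only if \eqref{intro} holds on the domain of a closed orientation $J$, and then $J$, $S$ and $N$ are unique.} The quasi-nilpotence of $N$ is measured in the two norms that $J$ induces. If $J$ is bounded, both are equivalent to the norm of $V$, and the statement becomes Gantner's. The decomposition is governed by the bounded operator
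\[
Q=(T-A)^2+B^2,
\]
which is quasi-nilpotent exactly if $E$ is a spectral resolution. The orientation is
\[
J\bv=\lim_{\delta\to0}\ \sum_{k=0}^{\infty}\binom{2k}{k}4^{-k}\,(T-A)\,Q^k\int_{\{s_1\ge\delta\}}s_1^{-2k-1}\,dE(s)\,\bv ,
\]
and its domain is the largest space on which $T$ acts as a spectral operator. The growth estimate contained in this formula is optimal for every possible sequence $\|Q^k\|$. In the functional calculus, a series in $Q$ replaces the Taylor series in $N$.

One would most like $S$ and $N$ to be bounded. This is false already on Hilbert spaces. The next best statement is that $T$ is a quasi-nilpotent perturbation of some bounded scalar operator with the resolution $E$, with no requirement that the two summands commute. We disprove this for Banach spaces. The same construction shows that an orientation cannot always be extended to a fully imaginary operator commuting with $E$, a question left open in \cite[Section~4.1]{Gantner}. On Hilbert spaces we prove the statement for all $T$ with complex linear summands. We obtain quaternionic linear summands if $Q$ is nilpotent away from the real axis, for instance if $T$ is compact. The remaining case is not decided here.

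Several of our tools have complex predecessors. The use of Gelfand theory goes back to Dunford. Passing from $(T-A)^2$ to $T-A$ is a problem on roots of spectral operators, as studied by Stampfli \cite{Stampfli} and Apostol \cite{Apostol}. The triangular forms of Radjavi and Rosenthal \cite{RR} and Gilfeather \cite{Gilfeather} are the models for our results on Hilbert spaces. Kantorovitz \cite{Kantorovitz} studied Jordan decompositions on suitable linear manifolds, and Nayak and Shekhawat \cite{NS} obtained decompositions with unbounded parts in finite von Neumann algebras of type~I. Our series for $f(T)$ is an operator version of Stoppato's spherical expansion \cite{Stoppato}; see \cite{GR} for such an expansion of the $S$-resolvent. The Banach space counterexample adapts the random method of Gluskin \cite{Gluskin} and Szarek \cite{Szarek}.

Section~\ref{prelim} collects the definitions. Section~\ref{quadratic} characterizes spectral resolutions by means of $Q$, and Section~\ref{reduction} contains the canonical reduction and the examples showing that it is sharp. Section~\ref{calculus} treats the functional calculus and Section~\ref{bounded} the existence of bounded decompositions. Section~\ref{conclusion} discusses other scalars and the case left open.

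\section{Preliminaries}\label{prelim}

We use the terminology of \cite{Gantner} and quote its results by their numbers in the arXiv version.

\subsection{The $S$-spectrum}

Let $\SS=\{s\in\hh:s^2=-1\}$. We write a quaternion as $s=s_0+\I_ss_1$ with $s_0\in\rr$, $s_1\ge0$ and $\I_s\in\SS$, and we set $[s]=s_0+\SS s_1$. A set is axially symmetric if it is a union of such spheres. Throughout, $V$ is a quaternionic right Banach space and $\B(V)$ is the real algebra of its bounded right linear operators. For $T\in\B(V)$,
\[
\sigma_S(T)=\{s\in\hh:\ \Q_s(T):=T^2-2s_0T+|s|^2\id\text{ is not invertible}\}.
\]
We fix $\I\in\SS$. Restricting the scalars to $\cc_\I=\rr+\I\rr$ gives a complex Banach space $V_\I$, on which $\I X$ denotes the operator $\bv\mapsto(X\bv)\I$. By \cite[Theorem~3.2]{Gantner}, the spectrum of $T$ on $V_\I$ is
\begin{equation}\label{slice}
\sigma(T)=\sigma_S(T)\cap\cc_\I .
\end{equation}
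An intrinsic slice hyperholomorphic function $f$ near $\sigma_S(T)$ corresponds to a holomorphic function near $\sigma(T)$ with $f(\bar z)=\overline{f(z)}$. The operator $f(T)$ of the $S$-functional calculus is then given by the Riesz--Dunford integral on $V_\I$ \cite[Section~3]{Gantner}.

For an element $X$ of a normed algebra we put $r(X)=\lim_n\|X^n\|^{1/n}$, and we call $X$ quasi-nilpotent if $r(X)=0$. We often use that $r$ is subadditive and submultiplicative on commuting elements.

\subsection{Spectral measures and spectral operators}

Let $\sBorel$ be the $\sigma$-algebra of axially symmetric Borel sets. A spectral measure is a uniformly bounded, multiplicative and strongly countably additive map $E$ from $\sBorel$ to the projections in $\B(V)$ with $E(\hh)=\id$. For bounded real $\sBorel$-measurable $g$ we write $E[g]=\int g\,dE$. This is an algebra homomorphism with $\|E[g]\|\le C_E\|g\|_\infty$. It extends to $\cc_\I$-valued functions, with values in $\B(V_\I)$.

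If $E$ has compact support, we set, for $\delta>0$,
\begin{gather*}
A=E[s_0],\qquad B=E[s_1],\qquad P=E(\hh\setminus\rr),\\
P_\delta=E(\{s_1\ge\delta\}),\qquad R_\delta=E\big[s_1^{-1}\chi_{\{s_1\ge\delta\}}\big].
\end{gather*}
Then $PB=B$, $BR_\delta=P_\delta$ and $r(B(\id-P_\delta))\le\delta$, and $P_\delta\to P$ strongly as $\delta\to0$.

\begin{definition}
A spectral measure $E$ is a \emph{spectral resolution} for $T\in\B(V)$ if it commutes with $T$ and $T_\Delta:=T|_{\ran E(\Delta)}$ satisfies $\sigma_S(T_\Delta)\subset\overline\Delta$ for all $\Delta\in\sBorel$. A \emph{spectral system} is a pair $(E,J)$, where $J\in\B(V)$ commutes with $E$, $J^2=-P$ and $JE(\rr)=0$. The operator $T$ is \emph{spectral} if it commutes with a spectral system $(E,J)$ such that $E$ is a spectral resolution for $T$ and $a\id-bJ-T$ is invertible on $\ran P$ for all $a\in\rr$ and $b>0$. In this case $J$ is called its \emph{spectral orientation}.
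\end{definition}

The operators of \emph{scalar type} are the operators $\int s\,dE_J(s)=A+JB$ of compactly supported spectral systems. The theorem that we extend reads as follows.

\begin{theorem}[{\cite[Theorem~6.7]{Gantner}}]\label{old}
An operator $T\in\B(V)$ is spectral if and only if $T=S+N$, where $S$ is of scalar type and $N$ is quasi-nilpotent and commutes with $S$. The decomposition is unique, and $T$ and $S$ have the same $S$-spectrum and the same spectral system.
\end{theorem}

\section{Spectral resolutions and the quadratic radical}\label{quadratic}

We begin with a fact that is classical for complex spectral operators. Its proof needs no orientation.

\begin{lemma}\label{intertwine}
Let $T\in\B(V)$ and $T'\in\B(V')$ have spectral resolutions $E$ and $E'$. If $X:V'\to V$ is bounded and right linear and $XT'=TX$, then $XE'(\Delta)=E(\Delta)X$ for all $\Delta\in\sBorel$. In particular $E$ is unique and commutes with every operator in $\B(V)$ that commutes with $T$. The support of $E$ is $\sigma_S(T)$.
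\end{lemma}

\begin{proof}
Let $\Delta,\Gamma\in\sBorel$ be compact and disjoint, and let $Y=E(\Gamma)X|_{\ran E'(\Delta)}$. Then $T_\Gamma Y=YT'_\Delta$. If $h$ equals $1$ near $\Gamma$ and $0$ near $\Delta$, we get $Y=h(T_\Gamma)Y=Yh(T'_\Delta)=0$. Exhausting $\hh\setminus\Delta$ by compact sets, and using the same argument with the two sets interchanged, we find
\[
E(\hh\setminus\Delta)XE'(\Delta)=0=E(\Delta)XE'(\hh\setminus\Delta).
\]
Hence $XE'(\Delta)=E(\Delta)X$ for compact $\Delta$. The sets with this property form a $\sigma$-algebra, which is therefore all of $\sBorel$.

If $\Delta$ is compact and disjoint from $\sigma_S(T)$, then $\sigma_S(T_\Delta)\subset\Delta\cap\sigma_S(T)=\emptyset$ and so $E(\Delta)=0$. Thus the support of $E$ lies in $\sigma_S(T)$. The converse inclusion is the defining property of $E$, applied to the support.
\end{proof}

\begin{definition}
Let $E$ be a compactly supported spectral measure that commutes with $T\in\B(V)$. We set
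\[
K=T-A,\qquad Q=K^2+B^2,
\]
and call $Q$ the \emph{quadratic radical} of $T$ with respect to $E$.
\end{definition}

Thus $Q$ arises from $\Q_s(T)$ when $s_0$ and $s_1$ are replaced by $A$ and $B$.

\begin{proposition}\label{quad}
A compactly supported spectral measure $E$ that commutes with $T$ is a spectral resolution for $T$ if and only if $Q$ is quasi-nilpotent.
\end{proposition}

\begin{proof}
Let $\mathcal A$ be a maximal commutative subalgebra of $\B(V_\I)$ containing $T$ and the values of $E$. It is closed and contains the inverses of its invertible elements, so spectra can be computed with its characters $\varphi$. Since $z\id-T_\Delta$ is invertible exactly if $(z\id-T)E(\Delta)+\id-E(\Delta)$ is, we have
\begin{equation}\label{chars}
\sigma(T_\Delta)=\{\varphi(T):\ \varphi(E(\Delta))=1\}.
\end{equation}
On the continuous functions on the support of $E$ that are constant on spheres, $g\mapsto\varphi(E[g])$ is a character. It is hence the evaluation at a sphere $[s_\varphi]$. Taking $g=\dist(\cdot,\Delta)$, for which $E[g]E(\Delta)=0$, we see that
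\begin{equation}\label{loc}
\varphi(E(\Delta))=1\quad\Longrightarrow\quad[s_\varphi]\subset\overline\Delta .
\end{equation}
Moreover $\varphi(Q)=\Q_{s_\varphi}(\varphi(T))$. So $Q$ is quasi-nilpotent if and only if $\varphi(T)\in[s_\varphi]$ for all $\varphi$.

If this holds, then \eqref{slice}, \eqref{chars} and \eqref{loc} give $\sigma_S(T_\Delta)\subset\overline\Delta$. Conversely, let $E$ be a spectral resolution and let $\Delta$ be a closed axially symmetric neighborhood of $[s_\varphi]$. By \eqref{loc} we have $\varphi(E(\hh\setminus\Delta))=0$, so that $\varphi(T)\in\sigma(T_\Delta)\subset\Delta$. As $\Delta$ is arbitrary, $\varphi(T)\in[s_\varphi]$.
\end{proof}

If $Q$ is quasi-nilpotent, the identity $K^2=Q-B^2$ yields
\begin{equation}\label{small}
r\big(K(\id-P_\delta)\big)\le\delta .
\end{equation}

\section{Closed spectral systems and canonical reduction}\label{reduction}

We say that $X\in\B(V)$ commutes with a closed operator $J$ if $XJ\subset JX$. These operators form a norm closed algebra.

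\begin{definition}
A \emph{closed spectral system} is a pair $(E,J)$, where $E$ is a compactly supported spectral measure and $J$ is a closed, densely defined right linear operator that commutes with $E$, maps $\dom(J)$ into itself and satisfies $J^2=-P$ and $JE(\rr)=0$ on $\dom(J)$. Its \emph{scalar operator} is $S=A+JB$, with domain $\dom(J)$.
\end{definition}

The operator $J$ induces two norms on its domain, namely
\begin{align*}
\|\bv\|_+&=\|\bv\|+\|J\bv\|,\\
\|\bv\|_-&=\inf\big\{\|\bu\|+\|\bw\|:\ \bu,\bw\in\dom(J),\ \bv=\bu+J\bw\big\}.
\end{align*}
The second one is definite because $J$ is closed, and $\|\bv\|_-\le\|\bv\|\le\|\bv\|_+$. If $J$ is bounded, the three norms are equivalent.

Let $\mathcal L$ be the algebra of right linear maps of $\dom(J)$ into itself that are bounded for both norms. We give it the maximum $\|X\|_J$ of the two operator norms and write $r_J(X)=\lim_n\|X^n\|_J^{1/n}$. We have $J\in\mathcal L$ with $\|J\|_J\le\max\{1,\|P\|\}$. Every $X\in\B(V)$ that commutes with $J$ restricts to an element of $\mathcal L$ with $\|X\|_J\le\|X\|$.

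\begin{definition}
An operator $N\in\mathcal L$ is \emph{$J$-quasi-nilpotent} if $r_J(N)=0$.
\end{definition}

Neither of the two norms needs to be equivalent to that of $V$. Together they nevertheless determine spectral radii.

\begin{lemma}\label{radius}
If $X\in\B(V)$ commutes with $J$, then $r_J(X)=r(X)$.
\end{lemma}

\begin{proof}
We know that $r_J(X)\le r(X)$. Let $\rho>r_J(X)$ and let $n$ be so large that $\|X^n\|_J<\rho^n$. If $\bv\in\dom(J)$ and $\|\bv\|\le1$, then $\|X^n\bv\|_-<\rho^n$. Hence $X^n\bv=\bu+J\bw$ with $\|\bu\|+\|\bw\|\le\rho^n$. From $J\bw=X^n\bv-\bu$ we obtain $\|\bw\|_+\le\rho^n+\|X^n\|$, and so
\[
\|X^{2n}\bv\|\le\|X^n\bu\|+\|X^n\bw\|_+\le\rho^n\big(2\|X^n\|+\rho^n\big).
\]
Since $\dom(J)$ is dense, this bounds $\|X^{2n}\|$. Taking $n$-th roots gives $r(X)^2\le\rho\max\{r(X),\rho\}$, that is, $r(X)\le\rho$.
\end{proof}

We can now state the main result. Let $c_k=\binom{2k}{k}4^{-k}$, so that $\sum_kc_kx^k=(1-x)^{-1/2}$.

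\begin{theorem}\label{main}
Let $T\in\B(V)$ and let $E$ be a compactly supported spectral measure. The following statements are equivalent.
\begin{enumerate}[(i)]
\item $E$ is a spectral resolution for $T$.
\item $E$ commutes with $T$, and the quadratic radical $Q$ is quasi-nilpotent.
\item There is a closed spectral system $(E,J)$ such that $T=S+N$ on $\dom(J)$, where $S$ is its scalar operator and $N$ is $J$-quasi-nilpotent and commutes with $S$.
\end{enumerate}
In this case $E$, $J$, $S$ and $N$ are uniquely determined by $T$. With
\begin{equation}\label{Jdelta}
J_\delta=\sum_{k=0}^\infty c_kKQ^kR_\delta^{2k+1}\in\B(V),
\end{equation}
the domain of $J$ consists of those $\bv$ for which $\lim_{\delta\to0}J_\delta\bv$ exists, and $J\bv$ is this limit. Every operator in $\B(V)$ that commutes with $T$ commutes with $J$.
\end{theorem}

\begin{proof}
The equivalence of (i) and (ii) is Proposition~\ref{quad}.

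Let us assume (iii) and write $W$ for the Banach space $(\dom(J),\|\cdot\|_+)$. On $W$ the pair $(E,J)$ is a spectral system, and $(S-A)^2+B^2=0$. By Proposition~\ref{quad}, $E$ is a spectral resolution for $S\in\B(W)$, and so $N$ commutes with $E$ by Lemma~\ref{intertwine}. It then commutes with $JP_\delta=(S-A)R_\delta$, and with the strong limit $J$ of these operators on $W$. Consequently $T$ commutes with $J$ and, by density, with $E$. On $\dom(J)$ we have
\[
Q=(JB+N)^2+B^2=N(N+2JB).
\]
The two factors commute and belong to $\mathcal L$, so $r_J(Q)=0$. Lemma~\ref{radius} gives $r(Q)=0$, which is (ii).

Now assume (ii). The series \eqref{Jdelta} converges in norm because $Q$ is quasi-nilpotent, and it equals $KR_\delta(\id-QR_\delta^2)^{-1/2}$. Since
\[
K^2R_\delta^2=(Q-B^2)R_\delta^2=-P_\delta(\id-QR_\delta^2),
\]
we obtain $J_\delta^2=-P_\delta$. We also have $P_\delta J_\eta=J_\delta$ for $\eta\le\delta$ and $E(\rr)J_\delta=0$. Furthermore
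\begin{equation}\label{Ndelta}
N_\delta:=KP_\delta-BJ_\delta=-\sum_{k=1}^\infty c_kKQ^kR_\delta^{2k}
\end{equation}
is the product of $Q$ and an operator commuting with $Q$. It is therefore quasi-nilpotent.

We define $J$ as in the statement. Its domain contains $\ran E(\rr)$, where $J=0$, and each $\ran P_\delta$, where $J=J_\delta$. It is hence dense. A pair $(\bv,\bw)$ lies in the graph of $J$ if and only if
\begin{equation}\label{graph}
E(\rr)\bw=0\qquad\text{and}\qquad P_\delta\bw=J_\delta\bv\quad\text{for all }\delta>0,
\end{equation}
so $J$ is closed. For $\bv\in\dom(J)$ we have $J_\delta J\bv=J_\delta^2\bv=-P_\delta\bv$, which tends to $-P\bv$. Thus $J\bv\in\dom(J)$ and $J^2\bv=-P\bv$. An operator that commutes with $T$ commutes with $E$ by Lemma~\ref{intertwine}, hence with each $J_\delta$, and hence with $J$. In particular $(E,J)$ is a closed spectral system, and $N:=K-JB$ belongs to $\mathcal L$ and commutes with $S$.

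In $\mathcal L$ we can write $N$ as a sum of three commuting terms,
\[
N=N_\delta+K(\id-P_\delta)-JB(\id-P_\delta).
\]
The value of $r_J$ is $0$ on the first term and at most $\delta$ on the second, by \eqref{small}. It is at most $\delta$ on the third, whose square is $-B^2(\id-P_\delta)$. So $r_J(N)\le2\delta$ for every $\delta>0$, which proves (iii).

It remains to show uniqueness. For $E$ this is Lemma~\ref{intertwine}. Suppose that $J'$ and $N'$ also satisfy (iii), and let $W'$ be $\dom(J')$ with the graph norm. As we saw above, $T$ commutes with $J'$. The same is then true of $J_\delta$ and $N_\delta$, which lie in the closed algebra generated by $T$ and $E$. On $P_\delta W'$, the commuting operators $J'$ and $J_\delta$ both have square $-\id$. Their difference
\[
D=J'-J_\delta=R_\delta(N_\delta-N')
\]
is quasi-nilpotent. Hence $D(2J_\delta+D)=0$ and the second factor is invertible, so $D=0$. By \eqref{graph} this means that $J'\subset J$. Since $J'$ is closed and agrees with the bounded operator $J_\delta$ on a dense subspace of $\ran(P_\delta+E(\rr))$, this range lies in $\dom(J')$. For $\bv\in\dom(J)$, the vectors $\bv_\delta=(P_\delta+E(\rr))\bv$ satisfy $\bv_\delta\to\bv$ and $J'\bv_\delta=J_\delta\bv\to J\bv$. Therefore $J'=J$, and $S$ and $N$ are unique as well.
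\end{proof}

We call $J$ the \emph{closed orientation} of $T$, and $S$ and $N$ its scalar and radical parts.

\begin{corollary}\label{cor}
Let $T\in\B(V)$ have a spectral resolution, and let $W$ be $\dom(J)$ with the graph norm.
\begin{enumerate}[(i)]
\item $T$ is spectral if and only if $J$ is bounded, that is, if and only if $\sup_\delta\|J_\delta\|<\infty$. The parts $S$ and $N$ are bounded in the norm of $V$ if and only if $\sup_\delta\|BJ_\delta\|<\infty$.
\item $T|_W$ is a spectral operator with canonical decomposition $S+N$, and $\sigma_S(T|_W)=\sigma_S(S)=\sigma_S(T)$, where $S$ is considered on $W$.
\item If $T'\in\B(V')$ is spectral and $X:V'\to V$ is bounded and right linear with $XT'=TX$, then $\ran X\subset W$.
\item For all $\delta>0$,
\begin{equation}\label{growth}
\|JP_\delta\|\le C_E\|K\|\sum_{k=0}^\infty c_k\|Q^k\|\,\delta^{-2k-1}.
\end{equation}
In particular, if $Q^{m+1}=0$, then $\|JP_\delta\|=O(\delta^{-2m-1})$ as $\delta\to0$.
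\end{enumerate}
\end{corollary}

\begin{proof}
For bounded $J$, statement (iii) of Theorem~\ref{main} is the decomposition in Theorem~\ref{old}. Together with uniqueness, the identity $J_\delta=JP_\delta$ and the density of $\dom(J)$, this gives (i). For (ii) we apply Theorem~\ref{old} on $W$. The three spectra equal the support of $E$ by Lemma~\ref{intertwine}, since $W$ is dense. In (iii), Lemma~\ref{intertwine} and \eqref{Jdelta} give $J_\delta X=XJ'_\delta$, and $J'_\delta$ converges strongly on all of $V'$. Finally, (iv) follows from \eqref{Jdelta} and $\|R_\delta^{n}\|\le C_E\delta^{-n}$.
\end{proof}

The next two examples show that these results cannot be improved, even on Hilbert spaces.

\begin{example}\label{sharp}
Let $\omega_k$, $k\ge0$, be the norms of the powers of an arbitrary quasi-nilpotent operator on a non-zero space. On $\ell^2(\hh)$ we define the weighted shift $q\be_k=(\omega_{k+1}/\omega_k)\be_{k+1}$, with $0/0=0$. Then $q^k\be_0=\omega_k\be_k$, and $\|q^k\|=\omega_k$ because $\omega_{j+k}\le\omega_j\omega_k$. Given bounded real sequences $(a_n)$ and $(b_n)$ with $b_n>0$, let
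\[
T=\bigoplus_n\begin{pmatrix}a_n&\id\\ q-b_n^2&a_n\end{pmatrix}.
\]
Let $E(\Delta)$ be the orthogonal projection onto the blocks with $a_n+\I b_n\in\Delta$. Then $Q$ acts as $q\oplus q$ on every block. Hence $\|Q^k\|=\omega_k$, and $E$ is a spectral resolution. On the $n$-th block, \eqref{Jdelta} and \eqref{Ndelta} give
\[
J(0,\be_0)=\Big(\sum_{k\ge0}c_k\omega_kb_n^{-2k-1}\be_k,\,0\Big),\quad
N(0,\be_0)=\Big(-\sum_{k\ge1}c_k\omega_kb_n^{-2k}\be_k,\,0\Big).
\]
If $(b_n)$ is dense in $(0,1]$, it follows that, for $0<\delta<1$,
\[
\|JP_\delta\|\ \ge\ \sup_kc_k\omega_k\delta^{-2k-1}\ \ge\ \sum_{k=0}^\infty c_k\omega_k(2\delta)^{-2k-1}.
\]
So \eqref{growth} is optimal for every sequence $\|Q^k\|$, up to a constant factor and the replacement of $\delta$ by $2\delta$. In particular the exponent $2m+1$ is sharp.

Whenever $\inf_nb_n=0$ and $\omega_1\neq0$, the parts $S$ and $N$ are unbounded. This already happens with $Q^2=0$. It does not happen in \cite[Example~5.18]{Gantner}, where $Q=0$ and $N=0$.
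\end{example}

\begin{remark}
Let $\Sigma$ be compact and axially symmetric. If $\Sigma\setminus\rr$ is closed, every operator with a spectral resolution and $S$-spectrum $\Sigma$ is spectral \cite[Corollary~5.15]{Gantner}. No other set has this property. Indeed, choose $a_n+\I b_n$ dense in the part of $\Sigma$ in the open upper half plane of $\cc_\I$, and add to the operator in Example~\ref{sharp} a selfadjoint summand with spectrum $\Sigma\cap\rr$.
\end{remark}

\begin{example}
The graph norm alone does not suffice in Theorem~\ref{main}~(iii). For $n\ge2$, let $q_n$ be the nilpotent shift $\be_k\mapsto\be_{k+1}$ on $\hh^n$ and let $Z_n=\diag(n^{n-1},\dots,n,1)$. Since $Z_nq_n=n^{-1}q_nZ_n$, the matrices
\[
J_n=\begin{pmatrix}0&-Z_n\\Z_n^{-1}&0\end{pmatrix},\qquad
N_n=\begin{pmatrix}n^{-1}q_n&0\\0&q_n\end{pmatrix}
\]
commute, and $J_n^2=-\id$. On the orthogonal sum of the spaces $\hh^{2n}$, let $J=\bigoplus J_n$ on its maximal domain, let $N=\bigoplus N_n$, and let $E$ assign the $n$-th block to the sphere $n^{-n}\SS$. The graph norm of $(\bx,\by)$ in this block is uniformly equivalent to $\|\bx\|+\|Z_n\by\|$. In that norm the nilpotent operator $N_n$ has norm at most $1/n$, so $N$ is quasi-nilpotent for $\|\cdot\|_+$.

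The operator $T=\bigoplus(n^{-n}J_n+N_n)$ is bounded and equals $S+N$ on $\dom(J)$. However, $\|n^{-n}J_n\|\le1/n$ and $\|N_n^k\|=1$ for $n>k$, so that $r(T)\ge1$. As $E$ is supported in $\{|s|\le1/4\}$, it is not a spectral resolution for $T$.
\end{example}

\section{The intrinsic $S$-functional calculus}\label{calculus}

By Corollary~\ref{cor}~(ii), the Taylor series of \cite[Theorem~6.11]{Gantner} represents $f(T)$ on $\dom(J)$. Its terms need not be bounded on $V$. There is, however, an expansion that converges in $\B(V)$ and does not involve the orientation.

Let $f$ be intrinsic and slice hyperholomorphic near $\sigma_S(T)$. Let $\Gamma\subset\cc_\I$ be a contour for the Riesz--Dunford integral of $f$ that is symmetric about the real axis. For $s\in\sigma_S(T)$ and $\Q_s(z)=(z-s_0)^2+s_1^2$, we set
\[
\alpha_k(s)=\frac1{2\pi\I}\int_\Gamma\frac{(z-s_0)f(z)}{\Q_s(z)^{k+1}}\,dz,\qquad
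\beta_k(s)=\frac1{2\pi\I}\int_\Gamma\frac{f(z)}{\Q_s(z)^{k+1}}\,dz .
\]
These functions are continuous and constant on spheres, and they are real by symmetry. By the residue theorem they depend only on the derivatives of $f$ at $s$ up to order $2k+1$.

\begin{theorem}
If $T\in\B(V)$ has the spectral resolution $E$, then
\[
f(T)=\sum_{k=0}^\infty Q^k\Big(\int\alpha_k\,dE+(T-A)\int\beta_k\,dE\Big),
\]
with convergence in the operator norm. The operator $f(T)$ has the spectral resolution $\Delta\mapsto E\big(\sigma_S(T)\cap f^{-1}(\Delta)\big)$.
\end{theorem}

\begin{proof}
For $z\in\Gamma$ put $g_z(s)=\Q_s(z)$. On $V_\I$ we have
\[
(z\id-T)(z\id-A+K)=(z\id-A)^2-K^2=E[g_z]-Q .
\]
The functions $|g_z|$, $z\in\Gamma$, are uniformly bounded below on $\sigma_S(T)$, which is the support of $E$. As $Q$ is quasi-nilpotent, the Neumann series gives
\[
(z\id-T)^{-1}=\sum_{k=0}^\infty Q^k\Big(E\big[(z-s_0)g_z^{-k-1}\big]+K\,E\big[g_z^{-k-1}\big]\Big),
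\]
uniformly on $\Gamma$. We multiply by $f(z)$ and integrate. Since $E[\,\cdot\,]$ is bounded for the supremum norm, it commutes with the integral, and the formula follows.

The operator $f(T)$ commutes with $E$. For $\Delta'=\sigma_S(T)\cap f^{-1}(\Delta)$, its restriction to $\ran E(\Delta')$ is $f(T_{\Delta'})$. By the spectral mapping theorem, the $S$-spectrum of this restriction lies in $f(\overline{\Delta'})\subset\overline\Delta$.
\end{proof}

\section{Decompositions with bounded parts}\label{bounded}

A decomposition into a bounded operator of scalar type and a commuting quasi-nilpotent operator exists only if $T$ is spectral. We now drop the commutativity. We ask whether an operator with the spectral resolution $E$ can be written as
\begin{equation}\label{weak}
T=S'+N',
\end{equation}
where $S'\in\B(V)$ is of scalar type with the resolution $E$ and $N'$ is quasi-nilpotent.

\subsection{Banach spaces}

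The obstruction comes from the following quaternionic counterpart of a theorem of Szarek \cite{Szarek}.

\begin{lemma}\label{random}
For every $\delta\in(0,1)$ there is a finite-dimensional quaternionic right Banach space on which every right linear operator $J$ with $J^2=-\id$ satisfies $\|J\|\ge1/(4\delta)$.
\end{lemma}

\begin{proof}
We write $|\cdot|$ for the Euclidean norm on $\hh^d$ and for the associated operator norm. The constants $c,C>0$ below depend only on $\delta$. Let $\mathcal J$ be the set of right linear $G$ with $G^2=-\id$ and $|G|\le\delta^{-2}$. It lies in a real space of dimension $4d^2$, so it contains a $\delta/4$-net $\mathcal J_0$ with at most $e^{Cd^2}$ elements.

Let $G\in\mathcal J$, let $\by$ be a unit vector and let $\bx$ be uniformly distributed on the unit sphere. The mean of $\langle\by,G\bx\rangle$ is $0$. The mean of $\langle\bx,G\bx\rangle$ is real, because $\bx a$ has the same distribution as $\bx$ for $|a|=1$. It therefore equals $\tr_\rr G/(4d)=0$. The mean of $|G\bx|^2$ is $\tr_\rr(G^*G)/(4d)\ge|\tr_\rr G^2|/(4d)=1$. The Lipschitz constants of these three functions are bounded in terms of $\delta$. By the concentration of measure on the sphere \cite[Chapter~2]{MS}, each of the events
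\[
|G\bx|<3/4,\qquad|\langle\by,G\bx\rangle|>\delta/2,\qquad|\langle\bx,G\bx\rangle|>\delta/2
\]
has probability at most $e^{-cd}$ if $d$ is large.

Let $n=d^2$ and take $n$ independent copies $\bx_1,\dots,\bx_n$ of $\bx$. Fix $G\in\mathcal J_0$ and a map $\psi$ of $\{1,\dots,n\}$ into itself, and consider the event that
\begin{equation}\label{bad}
|G\bx_\ell|<3/4\quad\text{or}\quad|\langle\bx_{\psi(\ell)},G\bx_\ell\rangle|>\delta/2\qquad\text{for every }\ell .
\end{equation}
The graph with the edges $\{\ell,\psi(\ell)\}$, $\psi(\ell)\ne\ell$, is $3$-colorable, since each of its subgraphs has a vertex of degree at most $2$. Hence there is a set $\Lambda$ of at least $n/3$ indices such that each $\ell\in\Lambda$ satisfies $\psi(\ell)=\ell$ or $\psi(\ell)\notin\Lambda$. Conditioning on the vectors with indices outside $\Lambda$, we see that \eqref{bad} has probability at most $(2e^{-cd})^{n/3}$. For large $d$,
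\[
e^{Cd^2}\,n^n\,(2e^{-cd})^{n/3}<1 .
\]
We can thus choose the vectors so that \eqref{bad} fails for all $G\in\mathcal J_0$ and all $\psi$. By approximation, every $G\in\mathcal J$ then has an index $\ell$ with
\begin{equation}\label{good}
|G\bx_\ell|\ge1/2\qquad\text{and}\qquad|\langle\bx_k,G\bx_\ell\rangle|\le\delta\quad\text{for all }k .
\end{equation}

We equip $\hh^d$ with the norm $\|\bv\|=\max\{\delta|\bv|,\max_k|\langle\bx_k,\bv\rangle|\}$. It satisfies $\|\bv a\|=\|\bv\||a|$ and $\delta|\bv|\le\|\bv\|\le|\bv|$. Let $J^2=-\id$. If $|J|>\delta^{-2}$, then $\|J\|\ge\delta|J|>1/\delta$. Otherwise we apply \eqref{good} to $G=J^*$ and put $\bv=J^*\bx_\ell$. Then
\[
\|\bv\|\le2\delta|\bv|\qquad\text{and}\qquad\|J\bv\|\ge|\langle\bx_\ell,J\bv\rangle|=|\bv|^2\ge|\bv|/2,
\]
so that $\|J\|\ge1/(4\delta)$.
\end{proof}

\begin{theorem}\label{counter}
There are a separable reflexive quaternionic right Banach space $V$ and a compact operator $T\in\B(V)$ with a spectral resolution $E$ and $Q=0$ such that $E$ belongs to no spectral system $(E,J')$ with $J'\in\B(V)$. In particular $T$ has no decomposition \eqref{weak}.
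\end{theorem}

\begin{proof}
By Lemma~\ref{random} there are finite-dimensional spaces $V_n$ on which every right linear square root of $-\id$ has norm at least $n$. Let $J_n$ be such a root, for instance the diagonal matrix with entries $\I$. Choose a strictly decreasing positive sequence $(b_n)$ with $b_n\|J_n\|\to0$. Let $V$ be the $\ell^2$-sum of the $V_n$, let $T=\bigoplus b_nJ_n$, and let $E$ assign $V_n$ to the sphere $b_n\SS$. Then $T$ is compact and $Q=0$, so $E$ is a spectral resolution. If $(E,J')$ were a spectral system, $J'$ would restrict to a square root of $-\id$ on each $V_n$. This would give $\|J'\|\ge n$ for all $n$.
\end{proof}

\begin{remark}
On the same space, the operator $\bigoplus b_n\id$ is of scalar type with orientation $0$. No $J'\in\B(V)$ with $J'^2=-\id$ commutes with its spectral resolution. So the orientation of a spectral operator on a Banach space cannot always be extended to a fully imaginary operator commuting with the resolution, let alone to such a left multiplication. This answers the question in \cite[Section~4.1]{Gantner}.
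\end{remark}

\subsection{Hilbert spaces}

A quaternionic operator is spectral precisely if it is spectral on $V_\I$. Operators with a spectral resolution have a triangular description on $V_\I$ instead, which is valid on every Banach space.

\begin{proposition}\label{triangular}
A compactly supported spectral measure $E$ commuting with $T$ is a spectral resolution for $T$ if and only if there is a closed subspace $M$ of $V_\I$, invariant under $T$ and $E$, such that $K-\I B$ is quasi-nilpotent on $M$ and $K+\I B$ is quasi-nilpotent on $V_\I/M$.
\end{proposition}

\begin{proof}
If $M$ exists, then $Q=(K-\I B)(K+\I B)$ is quasi-nilpotent on $M$ and on $V_\I/M$. It is hence quasi-nilpotent on $V$, and Proposition~\ref{quad} applies.

Conversely, let $E$ be a spectral resolution and let $M=\{\bv\in\dom(J):J\bv=\bv\I\}$. This space is closed, because $J$ is closed, and it is invariant under $T$ and $E$. On $M$ we have $K-\I B=N$ and $\|\bv\|_+=2\|\bv\|$, which proves the first assertion. For the second one we write
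\[
K+\I B=N_\delta+B(J_\delta+\I P_\delta)+(K+\I B)(\id-P_\delta).
\]
The middle term has its range in $M$, the first one is quasi-nilpotent, and the last one has spectral radius at most $2\delta$ by \eqref{small}. So the spectral radius of $K+\I B$ on $V_\I/M$ is at most $2\delta$ for every $\delta>0$.
\end{proof}

The subspace $M$ is not right linear. To obtain right linear parts we need a Schur form for square roots of $-\id$. We call a spectral measure orthogonal if its values are orthogonal projections.

\begin{lemma}\label{schur}
Let $\hil$ be a quaternionic Hilbert space. Let $J\in\B(\hil)$ satisfy $J^2=-\id$ and commute with an orthogonal spectral measure $E$. Then there are a unitary anti-selfadjoint operator $J_0$ commuting with $E$ and a closed right linear subspace $L$, reducing $E$ and $J_0$, such that $\ran(J-J_0)\subset L\subset\ker(J-J_0)$.
\end{lemma}

\begin{proof}
In the polar decomposition $J=U\rho$, both factors commute with $E$. From $J^{-1}=-J$ and the uniqueness of the polar decomposition we get $U^*=-U$ and $\rho U=U\rho^{-1}$. The space $\ker(\rho-\id)$ reduces $J$, and $J=U$ there. We include it in $L$ and set $J_0=J$ on it.

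Its orthogonal complement is $\hil_1\oplus U\hil_1$, where $\hil_1$ is the spectral subspace of $\rho$ for $(1,\infty)$. Identifying $\bx+U\by$ with $(\bx,\by)\in\hil_1\oplus\hil_1$, we have
\[
J(\bx,\by)=(-\rho^{-1}\by,\rho\bx),\qquad J^*(\bx,\by)=(\rho\by,-\rho^{-1}\bx).
\]
The real algebra $\mathcal C$ generated on $\hil_1$ by $\rho$ and $E$ consists of commuting selfadjoint operators. The scalar product is therefore real on each space $\mathcal C\bv$. Decomposing $\hil_1$ into cyclic subspaces, we find an orthonormal basis in which all elements of $\mathcal C$ have real matrices. The diagonal matrix $\iota$ with entries $\I$ in this basis is unitary and anti-selfadjoint and commutes with $\mathcal C$.

In $\hil_1\oplus\hil_1$ we take
\[
L=\{(\bx,\iota\rho\bx):\bx\in\hil_1\},\qquad\text{so that}\qquad L^\perp=\{(\iota\rho\by,\by):\by\in\hil_1\}.
\]
Both spaces are invariant under $E$ and $\hat\iota=\iota\oplus\iota$. The formulas above show that $J=-\hat\iota$ on $L$ and $J^*=-\hat\iota$ on $L^\perp$. We set $J_0=-\hat\iota$ on $L$ and $J_0=\hat\iota$ on $L^\perp$. Then $J-J_0$ vanishes on $L$ and $(J-J_0)^*$ vanishes on $L^\perp$, as required.
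\end{proof}

\begin{theorem}\label{hilbert}
Let $T$ be a bounded operator with the spectral resolution $E$ on a quaternionic Hilbert space $\hil$. For a suitable equivalent scalar product the following holds.
\begin{enumerate}[(i)]
\item $T=S'+N'$ with bounded $\cc_\I$-linear operators commuting with $E$, where $S'$ is normal, $(S'-A)^2+B^2=0$ and $N'$ is quasi-nilpotent.
\item If $QP_\delta$ is nilpotent for every $\delta>0$, then $T$ has a right linear decomposition \eqref{weak} in which $S'$ is normal. This applies in particular if $T$ is compact or $Q$ is nilpotent. If $Q^{m+1}=0$, then $N'^{\,2m+2}=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The operators $\id-2E(\Delta)$ form a bounded abelian group. Averaging the scalar product over this group with an invariant mean makes $E$ orthogonal, as in the complex case \cite{Wermer}.

For (i), take $M$ from Proposition~\ref{triangular}, and form its orthogonal complement in the complex Hilbert space $\hil_\I$. Both spaces reduce $E$. Let $S'=A+\I B$ on $M$ and $S'=A-\I B$ on $M^\perp$. Then $T-S'$ is a triangular $2\times2$ block matrix with quasi-nilpotent diagonal entries, and so it is quasi-nilpotent.

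For (ii), let $\hil_1=\ran P_1$ and $\hil_n=\ran(P_{1/n}-P_{1/(n-1)})$ for $n\ge2$. On $\hil_n$, the operators $J$ and $N$ are bounded, and $N$ is nilpotent by \eqref{Ndelta}. The spaces $F_k=\ker(N|_{\hil_n})^k$ form a finite chain. They are invariant under $J$ and reduce $E$. The compression of $J$ to $F_k\ominus F_{k-1}$ has square $-\id$, so Lemma~\ref{schur} provides an operator $J_0$ on this space and a subspace $L_k$.

Let $J_0$ be the orthogonal sum of these operators over all $k$ and $n$, extended by $0$ on $\ran E(\rr)$. Then $(E,J_0)$ is a spectral system with $\|J_0\|\le1$, and $S'=A+J_0B$ is normal and of scalar type. On $\hil_n$ the operator
\[
N'=T-S'=N+(J-J_0)B
\]
maps $F_k$ into $F_{k-1}\oplus L_k$, and it maps this space into $F_{k-1}$. Hence $N'$ is nilpotent on each $\hil_n$.

It follows that $r(N')=r(N'(\id-P_\delta))$ for $\delta=1/n$. Since $N'=K-J_0B$ and $Q=K^2+B^2$, the difference $N'^{\,2k}-Q^k$ is a multiple of $B$. As $\|B(\id-P_\delta)\|\le\delta$, we obtain
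\[
r(N')^{2k}\le\|Q^k\|+C_k\delta
\]
with $C_k$ independent of $\delta$. Letting first $\delta\to0$ and then $k\to\infty$ shows that $N'$ is quasi-nilpotent.

If $T$ is compact, then $P_\delta$ has finite rank, because $T$ is invertible on its range. Thus $QP_\delta$ is nilpotent. If $Q^{m+1}=0$, then $F_{m+1}=\hil_n$ for every $n$, while $N'^{\,2}=Q$ on $\ran E(\rr)$. This gives $N'^{\,2m+2}=0$.
\end{proof}

\section{Concluding Remarks}\label{conclusion}

In the proof of Theorem~\ref{main}, the quaternions served only to provide a complex Banach space on which \eqref{slice} holds. For a real Banach space the complexification does the same. The theorem and its proof are thus valid for real Banach spaces, with spectral measures on the conjugation invariant Borel subsets of $\cc$. In that setting $E$ and $J$ commute with every bounded real linear operator that commutes with $T$. If $V$ is a right Banach module over a Clifford algebra and $T$ is right linear, then $E$, $J$, $S$ and $N$ are consequently right linear. The orientation hypothesis can therefore be removed for Clifford modules too.

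One case of the problem in Section~\ref{bounded} remains open. We have not proved that every operator with a spectral resolution on a quaternionic Hilbert space has a right linear decomposition \eqref{weak}, and we have no counterexample. The chains used for Theorem~\ref{hilbert}~(ii) need not exist in general. Indeed, there is a quasi-nilpotent operator $q$ on a complex Hilbert space without non-trivial closed invariant subspaces \cite[Corollary~1.1]{Badea}. For the quaternionic extension $T$ of $\I\id+q$, formula \eqref{Jdelta} exhibits $J$ as a norm limit of real polynomials in $T$. Every closed invariant right linear subspace of $T$ is therefore generated by an invariant subspace of $q$, and so it is trivial. A positive answer would require a method that does not rely on invariant subspaces of $T$.

\end{document}
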